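\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\newtheorem{constr}[thrm]{Construction}

\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\chdim}{chdim}
\DeclareMathOperator{\rchdim}{rchdim}
\DeclareMathOperator{\lindim}{lindim}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ratvar}{ratvar}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A formula for the asymptotic dimension of the Chow variety}
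\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the leading term of the dimension of the Chow variety of any projective variety as the cycle class grows: Lehmann's variation function is a supremum of sums of volumes of divisors on subvarieties. We also prove an upper bound, valid for every class, whose error term has optimal order, and we show that the matching lower bound can fail.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integral projective variety of dimension $n$ over an algebraically closed field of any characteristic, and fix an integer $1 \leq k < n$. For a numerical class $\alpha \in N_k(X)_{\mathbb{Z}}$, write $\chdim(\alpha)$ for the dimension of the part of $\Chow(X)$ that parametrizes effective cycles of class $\alpha$.

On projective space this number is known exactly, by \cite{eh92} for curves and by \cite[Theorem 1.1]{leh17} in general (see also \cite{azc92}). In large degree the biggest family consists of hypersurfaces in $(k+1)$-planes. For an arbitrary $X$, Lehmann \cite{leh17} proves that $\chdim(m\alpha) = O(m^{k+1})$ and defines the variation
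\begin{equation*}
\var(\alpha) = \limsup_{m \to \infty} \frac{\chdim(m\alpha)}{m^{k+1}/(k+1)!}.
\end{equation*}
It extends to rational classes by homogeneity. The rational variation $\ratvar(\alpha)$ is defined in the same way from $\rchdim$, the largest dimension of a family of rationally equivalent cycles. The main theorem of \cite{leh17} determines when these invariants vanish: each is positive exactly when $\alpha$ is the sum of a $\mathbb{Q}$-effective class and the pushforward of a big class from a $(k+1)$-dimensional variety. (A class is $\mathbb{Q}$-effective if a positive multiple is represented by an effective cycle.) Their values are computed there in special cases, such as divisors and cycles on projective space. We determine them in general.

\begin{defn}
A \emph{divisorial pair} $(Y,D)$ on $X$ consists of the normalization $Y$ of an integral $(k+1)$-dimensional subvariety of $X$ and an effective Weil $\mathbb{Q}$-divisor $D$ on $Y$. We write $[D] \in N_k(X)_{\mathbb{Q}}$ for the class of the pushforward of $D$, and $\vol(D)$ for the volume of $D$ on $Y$. The pair is \emph{integral} if $D$ has integer coefficients.
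\end{defn}

\begin{thrm} \label{formula}
For every $\alpha \in N_k(X)_{\mathbb{Q}}$ we have
\begin{equation*}
\var(\alpha) = \ratvar(\alpha) = \sup \Big\{ \sum_i \vol(D_i) \ \Big|\ \alpha - \sum_i [D_i] \text{ is } \mathbb{Q}\text{-effective} \Big\},
\end{equation*}
where the supremum runs over finite collections of divisorial pairs $(Y_i,D_i)$ and is $0$ if $\alpha$ is not $\mathbb{Q}$-effective. It suffices to use at most $\dim N_k(X)$ pairs. If $\alpha$ is integral and big, the upper limits defining $\var(\alpha)$ and $\ratvar(\alpha)$ are limits.
\end{thrm}

\begin{exmple}
Blow up two points of $\mathbb{P}^3$ and let $\alpha$ be the sum of the classes of a line in each exceptional plane. Then $\var(\alpha) = 2$, and both planes are needed in the formula.
\end{exmple}

The variation also controls $\chdim(\alpha)$ before passing to multiples. Fix a very ample divisor $A$ on $X$; all degrees are taken with respect to $A$.

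\begin{thrm} \label{upperbound}
There is a constant $C$, depending only on $n$, such that every effective class $\alpha \in N_k(X)_{\mathbb{Z}}$ of degree $d$ satisfies
\begin{equation*}
\chdim(\alpha) \leq \frac{\var(\alpha)}{(k+1)!} + C d^k.
\end{equation*}
\end{thrm}

Hypersurfaces in $\mathbb{P}^{k+1}$ show that the exponent $k$ cannot be lowered. The general bound of \cite[Theorem 5.1]{leh17} has $d^{k+1}$ in place of $\var(\alpha)$. As a consequence we extend the first term of the formula for projective space to all varieties.

\begin{cor} \label{totaldegree}
Let $s$ be the least degree of a $(k+1)$-dimensional subvariety of $X$. As $d$ runs through the degrees of effective $k$-cycles, the Chow variety of $k$-cycles of degree $d$ on $X$ has dimension
\begin{equation*}
\frac{d^{k+1}}{(k+1)!\, s^k} + O(d^k).
\end{equation*}
If $\dim N_k(X) = 1$, then $\var(\alpha) = (\deg \alpha)^{k+1}/s^k$ whenever $\deg \alpha \geq 0$.
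\end{cor}

It is natural to hope that Theorem \ref{upperbound} is matched by a lower bound along the multiples of any big class. This holds for curves when the cone of curves is finitely generated. In general it is false, and there is not even a power saving that depends only on $k$.

\begin{thrm} \label{twosided}
\begin{enumerate}
\item Suppose that $\Eff_1(X)$ is generated by the classes of finitely many curves. Then every big class $\alpha \in N_1(X)_{\mathbb{Z}}$ satisfies $\chdim(m\alpha) = \var(\alpha) m^2/2 + O(m)$.
\item For every $k \geq 1$ and $\delta > 0$ there are a smooth complex projective variety $X$ and a big class $\alpha \in N_k(X)_{\mathbb{Z}}$ such that for all large $m$
\begin{equation*}
\chdim(m\alpha) \leq \var(\alpha) \frac{m^{k+1}}{(k+1)!} - m^{k+1-\delta}.
\end{equation*}
\end{enumerate}
\end{thrm}

The same construction shows that $\var$ need not be upper semicontinuous on $\Eff_k(X)_{\mathbb{Q}}$, which answers a question in \cite[Section 5.3]{leh17}; see Example \ref{notusc}.

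These results rest on a structure theorem: a large family of subvarieties is close to a linear series.

\begin{thrm} \label{structure}
There is a constant $C$, depending only on $n$, with the following property. Let $W$ be an irreducible family of integral $k$-dimensional subvarieties of $X$ of degree $d$, with $\dim W > Cd^{1+k/2}$. Then $W$ has a subfamily of codimension at most $Cd^{1+k/2}$ whose members are the images of linearly equivalent divisors on the normalization of a single $(k+1)$-dimensional subvariety.
\end{thrm}

The exponent $1+k/2$ is optimal by Example \ref{ciexample}.

There are two main steps in the proofs. First, where \cite{leh17} fixes a hyperplane section of the members of a family, we fix generic points on them one at a time. The locus swept out by the remaining members shrinks, and a count of general points shows that it has dimension $k+1$ during all but $O(d^{1+k/2})$ of the steps. This yields Theorems \ref{structure} and \ref{formula}, and Theorem \ref{upperbound} for $k \geq 2$. For curves it leaves an error of order $d^{3/2}$. The second step removes this error. We show that if a family of curves spends many steps sweeping out a variety of dimension at least $3$, then its class has so much variation that the desired bound holds with no error term at all.

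\begin{rmk}
Counting the general points on a cycle was proposed in \cite{delv11} and developed in \cite{leh16}, and Lemma \ref{grid} is a uniform version of \cite[Proposition 5.1]{leh16}. Other invariants of subvarieties through many general points are studied in \cite{clm26}. For divisors we use Okounkov bodies \cite{lm09,kk12}. For curves we use the volume function of \cite{xia17} and the Zariski decomposition of \cite{lx16,lx19}. The examples are higher rank versions of Mumford's ruled surface, and depend on the spectral gap theorem of \cite{bg12}.
\end{rmk}

\subsection{Organization}
Section \ref{prelim} fixes conventions and proves a uniform estimate for linear series. Section \ref{families} proves Theorem \ref{structure}, and Section \ref{variation} deduces the formula for the variation. Section \ref{curves} completes the proof of Theorem \ref{upperbound} by treating curves. Lower bounds are the subject of Section \ref{lower}.

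\section{Preliminaries} \label{prelim}

\subsection{Cycles}
The ground field is denoted by $K$, and $X$ is embedded in a projective space by $A$. As in \cite{leh17}, numerical equivalence is that of \cite[Chapter 19]{ful84}. The group $N_k(X)_{\mathbb{Z}}$ is free of finite rank and is generated by effective classes. A class is big if it is interior to the pseudo-effective cone $\Eff_k(X)$. A big rational class lies in the cone spanned by finitely many effective classes, so it is $\mathbb{Q}$-effective. We set $\chdim(\alpha) = 0$ when $\alpha$ is not effective.

By a \emph{family of subvarieties} we mean an irreducible locally closed subset of the Hilbert scheme whose points correspond to integral $k$-dimensional subvarieties of $X$. Subvarieties of bounded degree lie in finitely many families; see \cite[Chapter I]{kol96} for this and for the Chow variety. Splitting cycles into components, we find for each effective class $\alpha$ families of subvarieties $W_i$ of class $\alpha_i$ and positive integers $a_i$ with
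\begin{equation} \label{split}
\alpha = \sum_i a_i \alpha_i, \qquad \chdim(\alpha) \leq \sum_i \dim W_i.
\end{equation}

We use two standard facts about nef $\mathbb{Q}$-divisors $L, M$ on an integral projective variety of dimension $r$, both valid in any characteristic. The sequence $L^i \cdot M^{r-i}$ is log-concave (Khovanskii--Teissier, \cite[Section 1.6]{laz04}). For rational $t \geq 0$, the divisor $L - tM$ is big if $L^r > rt\, L^{r-1} \cdot M$ (Siu, \cite[Theorem 2.2.15]{laz04}).

\subsection{Volumes}
The volume of an integral divisorial pair is
\begin{equation*}
\vol(D) = \limsup_{j \to \infty} \frac{h^0(Y,jD)}{j^{k+1}/(k+1)!}.
\end{equation*}
We need a comparison with $h^0(Y,D)$ that is uniform in $Y$. It comes from counting lattice points in an Okounkov body; see \cite{jrt24} for related uniform estimates.

\begin{prop} \label{okounkov}
Let $(Y,D)$ be an integral divisorial pair, and set $d = A^k \cdot D$ and $s = A^{k+1} \cdot Y$. Then the upper limit defining $\vol(D)$ is a limit, and
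\begin{equation*}
\vol(D) \leq \frac{d^{k+1}}{s^k}, \qquad h^0(Y,D) \leq \frac{\vol(D)}{(k+1)!} + (k+1)(d+1)^k.
\end{equation*}
\end{prop}

\begin{proof}
Choose general linear forms $h_0,\ldots,h_{k+1}$, and let $Y_i \subset Y$ be defined by $h_1 = \cdots = h_i = 0$. By Bertini's theorem $Y_1,\ldots,Y_k$ are irreducible and generically reduced of degree $s$. Choose $y \in Y_{k+1}$. Then $y \notin \Supp D$, and the functions $h_i/h_0$ are local coordinates at $y$. Let $v = (v_1,\ldots,v_{k+1})$ be the valuation of the flag $Y_1 \supset \cdots \supset Y_k \ni y$, and regard sections of $jD$ as rational functions. The nonzero sections take exactly $h^0(Y,jD)$ values under $v$.

Let $\varphi$ be a nonzero section and put $D_0 = jD + \operatorname{div} \varphi$. For $1 \leq i \leq k$ define an effective cycle on $Y_i$ by
\begin{equation*}
D_i = (D_{i-1} - v_i(\varphi) Y_i) \cdot \{h_i = 0\}.
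\end{equation*}
The $0$-cycle $D_k$ has degree $jd - s\sum_{i \leq k} v_i(\varphi)$ and has multiplicity $v_{k+1}(\varphi)$ at $y$. Hence the convex body $\Delta$ obtained as the closure of all the points $v(\varphi)/j$ lies in the simplex
\begin{equation} \label{simplex}
\{ v \in \mathbb{R}_{\geq 0}^{k+1} \mid s(v_1 + \cdots + v_k) + v_{k+1} \leq d \} \subset [0,d]^{k+1}.
\end{equation}
The unit cubes based at the lattice points of $j\Delta$ lie in $j\Delta + [0,1]^{k+1}$. Add the $k+1$ unit segments to $j\Delta$ one at a time. Each increases the volume by the volume of a projection, which is at most $(jd+1)^k$. Thus
\begin{equation} \label{lattice}
h^0(Y,jD) \leq j^{k+1} \vol(\Delta) + (k+1)(jd+1)^k.
\end{equation}

We claim that $h^0(Y,jD)/j^{k+1}$ tends to $\vol(\Delta)$. If $\vol(\Delta) = 0$ this follows from \eqref{lattice}. Otherwise some section $\varphi$ of some $jD$ vanishes on $Y_1$, and then every $\varphi h_i/h_1$ is a section of $jD$. These sections and the section $1$ of $D$ show that the semigroup of pairs $(v(\varphi),j)$ generates $\mathbb{Z}^{k+2}$. By \eqref{simplex} it lies in a semigroup generated by finitely many elements with $j=1$. Under these conditions the claim is \cite[Proposition 2.1]{lm09}. So $\vol(D) = (k+1)!\vol(\Delta)$, and the two inequalities follow from \eqref{simplex} and \eqref{lattice}.
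\end{proof}

In particular the volume is homogeneous and extends to all divisorial pairs. Rescaling $A$ and passing to a limit, we obtain for every nef divisor $\xi$ on $X$
\begin{equation} \label{kt}
\vol(D) \, (\xi^{k+1} \cdot Y)^k \leq (\xi^k \cdot D)^{k+1}.
\end{equation}

\section{Families of cycles} \label{families}

\subsection{Generic points}
Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $K$, and let $F$ be an algebraically closed intermediate field. The \emph{locus} over $F$ of an $\Omega$-point is the smallest closed subvariety defined over $F$ that contains it. Points $x_1,\ldots,x_b$ of an $F$-variety $T$ are \emph{independent generic points over $F$} if the locus of $(x_1,\ldots,x_b)$ is $T^b$.

\begin{lem} \label{grid}
Let $T \subset X_F$ be an integral subvariety of dimension $r > k$. Suppose that a $k$-dimensional subvariety $Z \subset T_\Omega$ of degree $d$ contains $b \geq 1$ independent generic points of $T$ over $F$. Then $b \leq 2^r d^{r/(r-k)}$.
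\end{lem}

\begin{proof}
Push $Z$ forward by a finite linear projection $T \to \mathbb{P}^r$ defined over $F$. We obtain an effective $k$-cycle of degree $d$ through $b$ independent generic points of $\mathbb{P}^r$. Since the Chow variety is projective, any $b$ points of $\mathbb{P}^r$ lie on such a cycle. Set $a = \lfloor b^{1/r} \rfloor$ and apply this to a grid of $a^r$ points in $\mathbb{A}^r$. The grid is the base locus of a linear series of hypersurfaces of degree $a$. Cutting the cycle by $k$ general members gives $a^r \leq da^k$. Thus $b \leq (2a)^r \leq 2^r d^{r/(r-k)}$.
\end{proof}

\begin{constr} \label{flag}
Let $W$ be a family of subvarieties of degree $d$. Choose a point $z \in W(\Omega)$ generic over $K$, and let $Z \subset X_\Omega$ be the corresponding subvariety. Choose $x_1,x_2,\ldots$ in $Z(\Omega)$ so that $x_{i+1}$ is generic on $Z$ over $K(z,x_1,\ldots,x_i)$. For $i \geq 0$ let $K_i$ be the algebraic closure of $K(x_1,\ldots,x_i)$, let $T_i$ be the locus of $x_{i+1}$ over $K_i$, and put $r_i = \dim T_i$.

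Any $b$ of the points $x_j$ with $j > i$ form a generic point of $Z^b$ over $K_i(z)$. Hence the locus of such a tuple over $K_i$ depends only on $b$. In particular each of these points has locus $T_i$, and over $\Omega$ we have
\begin{equation*}
T_0 \supset T_1 \supset T_2 \supset \cdots \supset Z.
\end{equation*}
For $k < r \leq n$ let $N_r$ be the number of indices $i$ with $r_i = r$.
\end{constr}

\begin{prop} \label{flagprop}
In Construction \ref{flag}:
\begin{enumerate}
\item $\dim W = \sum_{r > k} (r-k) N_r$.
\item If $i$ is the first index with $r_i = r > k$, then any $N_r$ of the points $x_j$ with $j > i$ are independent generic points of $T_i$ over $K_i$. In particular $N_r \leq 2^r d^{r/(r-k)}$.
\item If $N_{k+1} > 0$, then $W$ has a subfamily of dimension $N_{k+1}$ whose members lie in a single integral $(k+1)$-dimensional subvariety of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
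Let $w_i$ be the transcendence degree of $K_i(z)$ over $K_i$. Computing the transcendence degree of $K_i(z,x_{i+1})$ over $K_i$ in two ways gives $w_i + k = r_i + w_{i+1}$. So $r_i = k$ for large $i$. For such $i$ the variety $Z = T_i$ is defined over $K_i$, and $w_i = 0$. Summing over $i$ proves (1).

In (2), the points $x_{i+1},\ldots,x_{i+N_r}$ lie on $T_i$ and have total transcendence degree $rN_r$ over $K_i$. So they are independent generic points, and the same holds for every other tuple of this length. The bound is Lemma \ref{grid}.

For (3), let $l$ be the first index with $r_l = k+1$. The locus of $z$ over $K_l$ has dimension $w_l = N_{k+1}$, and its members lie in $T_l$. Spread out this locus and $T_l$ over a $K$-variety and specialize to a general closed point.
\end{proof}

\subsection{Families of divisors}
The next lemma is a form of Weil's equivalence criterion. It bounds the contribution of the Picard variety in terms of $d$ alone.

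\begin{lem} \label{weil}
Let $W$ be a positive-dimensional family of subvarieties of degree $d$, all contained in an integral $(k+1)$-dimensional subvariety with normalization $Y$. Then $W$ has a subfamily of dimension at least $\dim W - d$ whose members are the images of linearly equivalent prime divisors on $Y$.
\end{lem}

\begin{proof}
Let $Y^\circ$ be the smooth locus of $Y$. After shrinking $W$, we may assume that $W$ is smooth, that each member is the birational image of a prime divisor $D_w$ on $Y$, and that the $D_w \cap Y^\circ$ are the fibers of a divisor on $W \times Y^\circ$. Let $\pi \colon Y \to \mathbb{P}^{k+1}$ be a finite linear projection and let $\ell$ be a general line. Since $Y \setminus Y^\circ$ has codimension at least $2$, the curve $G = \pi^{-1}(\ell)$ lies in $Y^\circ$. After shrinking $W$ again, $w \mapsto \pi_* D_w \cdot \ell$ is a morphism from $W$ to $\Sym^d \ell = \mathbb{P}^d$. Let $W'$ be a component of a nonempty fiber. Then $\dim W' \geq \dim W - d$, and one finite set $\Phi$ contains $D_w \cap G$ for all $w \in W'$.

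Any two points of $W'$ lie in the image of a smooth connected curve $\Gamma^\circ \to W'$. Let $\Gamma$ be its smooth completion and let $\mathcal{D} \subset \Gamma \times Y^\circ$ be the closure of the pulled back divisor. The line bundle $\mathcal{O}(\mathcal{D})$ defines a morphism $g$ from $Y^\circ$ to a component of $\Pic(\Gamma)$. For $y \in G \setminus \Phi$, the restriction of $\mathcal{D}$ to $\Gamma \times \{y\}$ is an effective divisor of fixed degree supported on the finite set $\Gamma \setminus \Gamma^\circ$. Therefore $g(G)$ is finite.

If $g$ were not constant, a general very ample divisor would miss $g(G)$ and would pull back to a nonempty divisor on $Y^\circ$. The closure of the latter in $Y$ would be disjoint from $G$. This is impossible, because its image under $\pi$ meets $\ell$. So $g$ is constant. By the seesaw principle $\mathcal{O}(\mathcal{D})$ is an external tensor product, and the divisors parametrized by $\Gamma^\circ$ are linearly equivalent on $Y^\circ$, hence on $Y$.
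\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
For $r \geq k+2$ we have $r/(r-k) \leq 1 + k/2$. So Proposition \ref{flagprop} gives $\dim W \leq N_{k+1} + n^2 2^n d^{1+k/2}$. Take $C = n^2 2^n + 1$. Then $N_{k+1} > 0$, and we apply Lemma \ref{weil} to the subfamily in Proposition \ref{flagprop}(3).
\end{proof}

\begin{exmple} \label{ciexample}
Let $W$ be the family of smooth complete intersections of two hypersurfaces of degree $a$ in $\mathbb{P}^{k+2}$. Set $M = \binom{a+k+2}{k+2}$, so that $\dim W = 2M - 4$ and $d = a^2$. A subfamily of dimension $w$ inside an integral hypersurface $Y$ has a member through $w$ general points of $Y$. One of the two equations of this member is nonzero on $Y$, so $w \leq M-1$. The subfamily therefore has codimension at least $M - 3 \sim d^{1+k/2}/(k+2)!$.
\end{exmple}

\subsection{Chow dimension and linear series}
For an effective class $\alpha$, let $\lindim(\alpha)$ be the maximum of $\sum_i \dim |D_i|$ over collections of integral divisorial pairs such that $\alpha - \sum_i [D_i]$ is effective.

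\begin{cor} \label{lindim}
If $\alpha \in N_k(X)_{\mathbb{Z}}$ is effective of degree $d$, then
\begin{equation*}
\lindim(\alpha) \leq \rchdim(\alpha) \leq \chdim(\alpha) \leq \lindim(\alpha) + Cd^{1+k/2},
\end{equation*}
where $C$ depends only on $n$.
\end{cor}

\begin{proof}
Push forward a member of each $|D_i|$ and add a fixed effective cycle. This defines a map with finite fibers from $\prod_i |D_i|$ to a family of rationally equivalent cycles of class $\alpha$, which proves the first inequality. For the last, apply Theorem \ref{structure} to the families in \eqref{split}. Their degrees $d_i$ satisfy $\sum d_i^{1+k/2} \leq d^{1+k/2}$.
\end{proof}

\section{The variation function} \label{variation}

Denote by $V(\alpha)$ the supremum in Theorem \ref{formula}. The function $V$ is homogeneous of degree $k+1$ and superadditive on $\mathbb{Q}$-effective classes. If $\alpha$ is $\mathbb{Q}$-effective of degree $d$ and $s$ is as in Corollary \ref{totaldegree}, Proposition \ref{okounkov} gives
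\begin{equation} \label{vbound}
V(\alpha) \leq d^{k+1}/s^k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{formula}]
We may assume that $\alpha$ is integral and $\mathbb{Q}$-effective. If the nonzero integral divisors $D_i$ have degrees $d_i$ with $\sum d_i \leq d$, then $\sum (d_i+1)^k \leq 2^k d^k$. So Corollary \ref{lindim} and Proposition \ref{okounkov} show that every effective class $\beta$ of degree $d$ satisfies
\begin{equation} \label{firstbound}
\chdim(\beta) \leq \frac{V(\beta)}{(k+1)!} + C(d^k + d^{1+k/2}),
\end{equation}
with $C$ depending only on $n$. Since $k \geq 1$, taking $\beta = m\alpha$ gives $\var(\alpha) \leq V(\alpha)$.

Conversely, suppose that $\alpha - \sum [D_i]$ is $\mathbb{Q}$-effective. Choose $q>0$ such that each $qD_i$ is integral and $q(\alpha - \sum [D_i])$ is effective. If $m\alpha$ is effective, write $m = uq + m_0$, where $m_0 \geq 0$ is the least integer congruent to $m$ modulo $q$ for which $m_0\alpha$ is effective. Then $m_0$ is bounded and
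\begin{equation*}
\rchdim(m\alpha) \geq \sum_i \dim |uqD_i| = \sum_i \vol(D_i) \frac{m^{k+1}}{(k+1)!} + o(m^{k+1}).
\end{equation*}
Thus $V(\alpha) \leq \ratvar(\alpha) \leq \var(\alpha)$, and both upper limits are limits along the $m$ for which $m\alpha$ is effective.

If $\alpha$ is big, this includes all large $m$. Indeed, write $\alpha = [Z] - [Z']$ with $Z$ and $Z'$ effective. Bigness gives positive integers $q$ and $c$ such that $q\alpha - c[Z']$ is effective. Then $q\alpha$ and $(q+1)\alpha$ are both effective.

Finally, given nonzero $D_1,\ldots,D_l$, consider the set of $t \in \mathbb{R}_{\geq 0}^l$ with $\sum t_i [D_i] = \sum [D_i]$. It is a rational polytope, and the convex function $\sum t_i^{k+1} \vol(D_i)$ attains its maximum at a vertex. A vertex is rational and has at most $\dim N_k(X)$ nonzero coordinates.
\end{proof}

For $k \geq 2$ we have $1 + k/2 \leq k$, so \eqref{firstbound} proves Theorem \ref{upperbound}. The case $k=1$ is proved in the next section.

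\begin{proof}[Proof of Corollary \ref{totaldegree}]
The upper bound follows from Theorem \ref{upperbound} and \eqref{vbound}. Let $Y$ be a $(k+1)$-dimensional subvariety of degree $s$. Write $d = us + d_0$, where $d_0$ is the least degree of an effective cycle with $d_0 \equiv d \pmod s$. Adding a fixed cycle of degree $d_0$ to the members of $|uA|_Y|$ gives a family of dimension $su^{k+1}/(k+1)! + O(u^k)$, which is the lower bound. If $\dim N_k(X) = 1$, a rational multiple of $A|_Y$ gives equality in \eqref{vbound}.
\end{proof}

\begin{rmk}
The hypothesis $k \geq 1$ is needed. The class of a point has variation $n$ by \cite[Section 5.2]{leh17}, while the supremum in Theorem \ref{formula} equals $1$.
\end{rmk}

\section{Families of curves} \label{curves}

In this section $k = 1$. We first show that a family with $N_r$ large for some $r \geq 3$ has large intersection with every ample divisor. We then convert this into a lower bound for the variation.

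\subsection{Curves through generic points}
The first lemma is the usual dimension count behind the comparison of mobility and volume for curves \cite{xia17,lx19}.

\begin{lem} \label{points}
Let $T$ be an integral projective variety of dimension $r$ over $F$. Let $Z \subset T_\Omega$ be an integral curve containing $b+1 \geq 2$ independent generic points of $T$ over $F$. Then $(L \cdot Z)^r \geq b^{r-1} L^r$ for every ample $\mathbb{Q}$-divisor $L$ on $T$.
\end{lem}

\begin{proof}
Let $0 < \mu < (L^r/b)^{1/r}$. The first $b$ points are smooth points of $T$. So for $j$ large and divisible there is a divisor in $|jL|$, defined over the field they generate, with multiplicity at least $j\mu$ at each of them. It misses the last point, so it does not contain $Z$. Hence $L \cdot Z \geq b\mu$.
\end{proof}

To make use of $N_2$ as well, we impose vanishing along several general surfaces. This works in every characteristic.

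\begin{lem} \label{local}
Let $x$ be a smooth point of a variety $T$ of dimension $r \geq 3$. Let $\{Y_s\}_{s \in S}$ be a flat family of surfaces in $T$ over an irreducible base, all containing $x$ and smooth at $x$. Let $\mu$ and $q$ be positive integers with
\begin{equation*}
q \geq \frac{1}{\mu} \binom{2\mu + r - 2}{r-1},
\end{equation*}
and let $s_1,\ldots,s_q \in S$ be general. If $g \in \mathcal{O}_{T,x}$ vanishes on $Y_{s_1},\ldots,Y_{s_q}$, then $g|_{Y_s}$ has multiplicity at least $\mu$ at $x$ for general $s$.
\end{lem}

\begin{proof}
Choose $\mu$ general hyperplane sections of $T$ through $x$. After shrinking $S$, they cut out on each $Y_s$ smooth branches with distinct tangent lines at $x$, and a fixed function $t$ is a uniformizer on all these branches. A nonzero binary form of degree less than $\mu$ cannot vanish on $\mu$ lines. So it suffices to show, for each of the chosen sections $H$, that $g$ vanishes to order at least $\mu$ on the branches $Y_s \cap H$.

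Let $R = \mathcal{O}_{H,x}$, with maximal ideal $\mathfrak{m}$. Let $R_i \subset R$ consist of the functions that vanish to order at least $i$ on $Y_s \cap H$ for all $s$. The coefficient of $t^i$ identifies $G_i = R_i/R_{i+1}$ with a space of regular functions on $S$. Multiplication by $t$ embeds $G_i$ in $G_{i+1}$, and $\mathfrak{m}^{2\mu} \subset R_{2\mu}$. So for $i < \mu$
\begin{equation*}
\mu \dim G_i \leq \sum_{j=\mu}^{2\mu-1} \dim G_j \leq \dim R/\mathfrak{m}^{2\mu} = \binom{2\mu+r-2}{r-1}.
\end{equation*}
Thus $\dim G_i \leq q$, and no nonzero element of $G_i$ vanishes at all of the general points $s_1,\ldots,s_q$. Induction on $i$ gives $g|_H \in R_\mu$.
\end{proof}

\begin{prop} \label{mixed}
In Construction \ref{flag}, suppose that $r \geq 3$ and $N_r \geq 2$. Let $i$ be the first index with $r_i = r$, and set $T = T_i$, $b = N_r - 1$ and $b' = \max(N_2,N_r) - 1$. Then every ample $\mathbb{Q}$-divisor $L$ on the $K_i$-variety $T$ satisfies
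\begin{equation*}
(L \cdot Z)^r \geq \frac{b' \, b^{r-2}}{r\,2^{r-2}} \, L^r.
\end{equation*}
\end{prop}

\begin{proof}
If $N_2 \leq N_r$ this follows from Lemma \ref{points}. Otherwise let $l$ be the first index with $r_l = 2$, and put $Y = T_l$. Lemma \ref{points}, applied to $Y$ over $K_l$, gives $(L \cdot Z)^2 \geq b' \, L^2 \cdot Y$. It remains to prove that
\begin{equation} \label{surfaceineq}
L^r \leq r\,2^{r-2} \Big( \frac{L \cdot Z}{b} \Big)^{r-2} L^2 \cdot Y.
\end{equation}

Put $y_j = x_{l+1+j}$ for $0 \leq j \leq b$. Each $y_j$ is generic on $Y$ over $K_l$, so it is a smooth point of $Y$. By Proposition \ref{flagprop}(2), the $y_j$ are also independent generic points of $T$ over $K_i$. Let $F$ be the algebraic closure of $K_i(y_1,\ldots,y_b)$, and let $S$ be the locus over $F$ of the pair $(Z,Y)$ in a product of Hilbert schemes. After shrinking, $S$ parametrizes integral curves $Z_s$ on surfaces $Y_s \subset T$ such that $y_1,\ldots,y_b$ lie on $Z_s$ and are smooth points of $Y_s$. The curves $Z_s$ cover a dense subset of $T$, because $Z$ contains $y_0$, which is generic on $T$ over $F$.

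We now work over $F$. For $j$ large and divisible, set
\begin{equation*}
\mu = \Big\lfloor \frac{jL \cdot Z}{b} \Big\rfloor + 1, \qquad q = \Big\lceil \frac{1}{\mu} \binom{2\mu+r-2}{r-1} \Big\rceil.
\end{equation*}
Suppose that a nonzero section of $jL$ vanishes on $q$ general surfaces $Y_s$. It does not vanish on a general $Z_s$. By Lemma \ref{local}, its divisor meets this curve with multiplicity at least $\mu$ at each of $y_1,\ldots,y_b$. Then $jL \cdot Z \geq b\mu$, a contradiction. Therefore $h^0(T,jL) \leq q \, h^0(Y,jL)$. As $j \to \infty$ we have $q \sim 2^{r-1}\mu^{r-2}/(r-1)!$, and comparing leading terms gives \eqref{surfaceineq}.
\end{proof}

\subsection{A lower bound for the variation}
The first half of the next proof is the construction of the Zariski decomposition of a curve class in \cite{lx16}. The second half uses a case of the reverse Khovanskii--Teissier inequality (see \cite{lx16,jl23}). We include both arguments, since our variety may be singular and the characteristic is arbitrary.

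\begin{prop} \label{numerical}
Let $T$ be an integral projective variety of dimension $r \geq 3$ with a very ample divisor $A$, and let $\zeta \in N_1(T)_{\mathbb{Q}}$ have degree $d$. Suppose that $\Lambda > 0$ and that $L \cdot \zeta \geq (\Lambda L^r)^{1/r}$ for all ample $\mathbb{Q}$-divisors $L$. Then
\begin{equation*}
V(\zeta) \geq \frac{\Lambda}{(r-1)^2 d^{r-2}}.
\end{equation*}
\end{prop}

\begin{proof}
By continuity the hypothesis holds for all nef real classes $L$. If $L$ is nef and $L \cdot \zeta = 0$, applying it to $L + \epsilon A$ gives $(\epsilon d)^r \geq \Lambda r \epsilon^{r-1} L \cdot A^{r-1}$ for all $\epsilon > 0$. So $L \cdot A^{r-1} = 0$, and hence $L \equiv 0$. By duality between the nef cone and $\Eff_1(T)$, the class $\zeta$ is big.

It follows that $L \cdot \zeta$ attains a minimum $\kappa \geq \Lambda^{1/r}$ on the set of nef classes with $L^r = 1$, say at $B_0$. For $L$ nef and $\epsilon \geq 0$ we have
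\begin{equation*}
(B_0 + \epsilon L) \cdot \zeta \geq \kappa \big( (B_0 + \epsilon L)^r \big)^{1/r},
\end{equation*}
with equality at $\epsilon = 0$. Differentiating shows that $\zeta - \kappa B_0^{r-1}$ is pseudo-effective. Fix $\Lambda' < \Lambda$. Slightly shrinking and perturbing $\kappa^{1/(r-1)} B_0$, we find an ample $\mathbb{Q}$-divisor $B$ such that $\zeta - B^{r-1}$ is big and $(B^r)^{r-1} \geq \Lambda'$. Put $a_i = B^i \cdot A^{r-i}$, so that $a_{r-1} \leq d$.

Let $L$ be an ample $\mathbb{Q}$-divisor. By Siu's inequality, $B - tL$ is big on a general member of a very ample multiple of $B$ whenever $0 \leq t < a_r/((r-1) B^{r-1} \cdot L)$. Intersecting with $A^{r-2}$ gives
\begin{equation*}
B^{r-1} \cdot L \geq \lambda \, B \cdot A^{r-2} \cdot L, \qquad \text{where } \lambda = \frac{a_r}{(r-1)a_2}.
\end{equation*}
Hence $\zeta - \lambda B \cdot A^{r-2}$ is big, and so it is $\mathbb{Q}$-effective. Let $Y$ be the normalization of a general intersection of $r-2$ members of $|A|$, and let $D$ be an effective $\mathbb{Q}$-divisor that is $\mathbb{Q}$-linearly equivalent to $\lambda B|_Y$. Then
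\begin{equation*}
V(\zeta) \geq \vol(D) = \lambda^2 a_2 = \frac{a_r^2}{(r-1)^2 a_2}.
\end{equation*}
Log-concavity gives $a_r/a_2 \geq (a_r/a_{r-1})^{r-2}$. So $V(\zeta) \geq \Lambda'/((r-1)^2 d^{r-2})$, and we let $\Lambda'$ tend to $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperbound} for $k=1$]
By \eqref{split} and the superadditivity of $V$, it suffices to prove that $\dim W \leq V(\alpha)/2 + Cd$ for a family $W$ of integral curves of class $\alpha$ and degree $d$. Apply Construction \ref{flag} and set $c = n^3 2^n$.

Suppose first that $N_r \leq 2n^2cd$ for all $r \geq 3$. By Proposition \ref{flagprop}, $\dim W \leq N_2 + 2n^4cd$. If $N_2 > 0$, then Proposition \ref{flagprop}(3) and Lemma \ref{weil} give an integral divisorial pair with $[D] = \alpha$ and $N_2 \leq d + \dim |D|$. Proposition \ref{okounkov} finishes this case.

Otherwise choose $r$ so that $N_r$ is the largest of $N_3,\ldots,N_n$, and use the notation of Proposition \ref{mixed}. Then $b \geq 2n^2cd$, and $\dim W \leq n^2 b'$ by Proposition \ref{flagprop}(1). The locus of $z$ over $K_i$ is a family of curves on $T$. Apply Proposition \ref{numerical} to their class in $N_1(T)$ and push forward to $X_{K_i}$. We obtain, over the field $K_i$,
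\begin{equation*}
V(\alpha) \geq \frac{b'}{c} \Big( \frac{b}{d} \Big)^{r-2} \geq 2n^2 b' \geq 2 \dim W.
\end{equation*}
Extending the algebraically closed ground field changes neither the dimensions of the components of $\Chow(X)$ nor the numerical equivalence of curves, since line bundles can be specialized. By Theorem \ref{formula}, $V(\alpha)$ therefore has the same value over $K_i$ as over $K$.
\end{proof}

\section{Lower bounds for the Chow dimension} \label{lower}

\subsection{Finitely generated cones of curves}

\begin{proof}[Proof of Theorem \ref{twosided}(1)]
The upper bound is Theorem \ref{upperbound}. For the lower bound we first replace the supremum $V(\alpha)$ by a maximum.

Let $Y \subset X$ be an integral surface with resolution $Y'$, and let $N_Y$ be the image of $N^1(X)$ in $N^1(Y')$. This space contains the big and nef class $A$. By the Hodge index theorem, the intersection form is nondegenerate on $N_Y$ and negative definite on its orthogonal complement. The space $N_Y$, its form, and the map $L \mapsto L \cdot Y \in N_1(X)$ depend only on the bilinear form $L \cdot L' \cdot Y$ on $N^1(X)$. So there are finitely many possibilities for them in each degree. The classes in the cone
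\begin{equation*}
\mathcal{C}_Y = \{ L \in N_Y \mid L^2 \cdot Y \geq 0,\ L \cdot A \cdot Y \geq 0 \}
\end{equation*}
are pseudo-effective on $Y'$. Let $V'$ be the supremum of $\sum L_i^2 \cdot Y_i$ over collections of at most $\dim N_1(X)$ classes $L_i \in \mathcal{C}_{Y_i}$ such that $\alpha - \sum L_i \cdot Y_i$ is pseudo-effective.

Given a divisorial pair of positive volume on the normalization of $Y$, let $P$ be the positive part of the Zariski decomposition of the Mumford pullback of $D$ to $Y'$. Let $L$ be the orthogonal projection of $P$ to $N_Y$. Then $L^2 \cdot Y \geq P^2 = \vol(D)$ and $L \in \mathcal{C}_Y$. Moreover $L \cdot Y$ is the pushforward of $P$, so $[D] - L \cdot Y$ is pseudo-effective. Thus $\var(\alpha) \leq V'$ by Theorem \ref{formula}.

The supremum $V'$ is attained. Indeed $L_i^2 \cdot Y_i \leq (\deg \alpha)^2/\deg Y_i$, so from a maximizing sequence we may discard the terms with $\deg Y_i \to \infty$. After passing to a subsequence the remaining $Y_i$ can be taken constant, and each $L_i$ moves in a compact subset of $\mathcal{C}_{Y_i}$. Fix a maximizing collection, omitting terms with $L_i^2 \cdot Y_i = 0$.

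Choose finitely many curves that generate both the cone $\Eff_1(X)$ and the group $N_1(X)_{\mathbb{Z}}$. Every integral class in the cone is a nonnegative integer combination of these curves plus a class from a fixed finite set. Hence there is an integral class $\eta$ such that every integral class in $\eta + \Eff_1(X)$ is effective.

For $m \geq c$, choose Cartier divisors $L_{i,m}$ on $X$ whose classes in $N_{Y_i}$ lie within a fixed distance of $(m-c)L_i$. Then
\begin{equation*}
m\alpha - \sum_i L_{i,m} \cdot Y_i = c\alpha + (m-c)\Big( \alpha - \sum_i L_i \cdot Y_i \Big) + O(1),
\end{equation*}
where the last term is bounded independently of $m$ and $c$. Since $\alpha$ is big, we can fix $c$ so that this class always lies in $\eta + \Eff_1(X)$, and so is effective. For large $m$, Serre duality gives $h^2(Y_i',L_{i,m}) = 0$, and Riemann--Roch gives $h^0(Y_i',L_{i,m}) \geq m^2 L_i^2 \cdot Y_i/2 - O(m)$. These sections descend to the normalization of $Y_i$. So $\lindim(m\alpha) \geq V'm^2/2 - O(m)$, and Corollary \ref{lindim} applies.
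\end{proof}

\subsection{Uniformly stable bundles}
From now on $K = \mathbb{C}$. Fix $r \geq 4$, and choose $\gamma_1,\ldots,\gamma_g \in SU(r)$, with $g \geq 2$, that have algebraic entries and generate a dense subgroup. The main theorem of \cite{bg12} says that such elements have a spectral gap. Thus there is an $\epsilon > 0$ such that
\begin{equation} \label{gap}
\sum_i |\gamma_i v - v|^2 \geq \epsilon |v|^2
\end{equation}
for every vector $v$ in every finite-dimensional unitary representation of $SU(r)$ without nonzero invariant vectors.

Let $\Gamma$ be a smooth projective curve of genus $g$. Its fundamental group surjects onto the free group of rank $g$, so the $\gamma_i$ define a flat unitary bundle $E$ of rank $r$ on $\Gamma$. The idea of applying a spectral gap to an orthogonal projection, used in the next proof, comes from the construction of dimension expanders in \cite{lz08}.

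\begin{lem} \label{expander}
There is a $c > 0$ such that, for all $u \geq 1$, every nonzero quotient bundle $Q$ of $\Sym^u E$ with $\rk Q \leq \frac12 \rk \Sym^u E$ has slope at least $c$.
\end{lem}

\begin{proof}
Let $\sigma$ be a smooth section of the flat bundle attached to a representation as in \eqref{gap}, and lift it to an equivariant function $\tilde\sigma$ on the universal cover. Fix a ball $U$ in the universal cover that contains a fundamental domain and its translates by lifts of the $\gamma_i$. Apply the Poincar\'e inequality on $U$ to each coordinate of $\tilde\sigma$. It gives a vector $v$ with
\begin{equation*}
\int_U |\tilde\sigma - v|^2 \leq C_1 \int_\Gamma |\nabla \sigma|^2.
\end{equation*}
Comparing the fundamental domain with its translates gives $|\gamma_i v - v|^2 \leq C_2 \int_\Gamma |\nabla\sigma|^2$. By \eqref{gap} we conclude that $\int_\Gamma |\sigma|^2 \leq C_3 \int_\Gamma |\nabla\sigma|^2$. These constants do not depend on the representation.

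Now let $\sigma$ be the traceless part of the orthogonal projection of $\Sym^u E$ onto the kernel of $\Sym^u E \to Q$. By Schur's lemma the traceless endomorphisms of $\Sym^u \mathbb{C}^r$ contain no invariants, so the inequality applies. With $q = \rk Q$ and $R = \rk \Sym^u E$, we have $|\sigma|^2 = q(R-q)/R \geq q/2$ at every point. By the Chern--Weil formula for a subbundle of a flat unitary bundle, $\deg Q$ is a fixed positive multiple of $\int_\Gamma |\nabla\sigma|^2$.
\end{proof}

Let $P = \mathbb{P}(E)$ be the bundle of rank one quotients, with tautological class $\xi$ and fiber class $f$. The bundles $\Sym^u E$ are semistable of degree $0$. So $\xi$ is nef, $\xi^r = 0$, and $u\xi + 2gf$ is represented by a base point free divisor for every $u \geq 1$. For a $j$-cycle $Z$ on $P$ set
\begin{equation*}
a(Z) = \xi^{j-1} \cdot f \cdot Z, \qquad t(Z) = \xi^j \cdot Z.
\end{equation*}

\begin{lem} \label{height}
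There is a $c > 0$ such that every effective $j$-cycle $Z$ on $P$ with $1 \leq j \leq r-2$ satisfies $t(Z) \geq c\, a(Z)^{1 - 1/(r-j)}$.
\end{lem}

\begin{proof}
By subadditivity of the right side we may assume that $Z$ is integral. Write $a = a(Z)$ and $t = t(Z)$, and assume $a > 0$.

Suppose first that $j = 1$, and let $p \colon \tilde{Z} \to \Gamma$ be the induced map from the normalization. It has degree $a$. Let $u$ be the least integer with $\rk \Sym^u E \geq 2a$, so that $u = O(a^{1/(r-1)})$. The image $Q$ of $\Sym^u E \to p_*\mathcal{O}_{\tilde{Z}}(u\xi)$ has rank at most $a$. By Lemma \ref{expander}, all nonzero quotient bundles of $Q$ have slope at least $c$. Finite pullback preserves semistability in characteristic $0$, so all nonzero quotient bundles of $p^*Q$ have slope at least $ac$. One of them is $\mathcal{O}_{\tilde{Z}}(u\xi)$. Thus $ut \geq ac$, which proves this case.

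For $j \geq 2$, apply the case of curves to an effective cycle of class $(u\xi + 2gf)^{j-1} \cdot Z$. This gives
\begin{equation*}
u^{j-1} t + 2g(j-1) u^{j-2} a \geq c\, (u^{j-1} a)^{1 - 1/(r-1)},
\end{equation*}
or equivalently $ut/a + 2g(j-1) \geq c\,(u^{r-j}/a)^{1/(r-1)}$. Take $u = \lceil C a^{1/(r-j)} \rceil$, with $C$ so large that the right side exceeds $2g(j-1) + 1$. Then $t \geq a/u$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosided}(2)]
Choose $r \geq k+3$ with $1/(r-k) < \delta$. Set $X = P$ and $\theta = 1 - 1/(r-k) \geq 2/3$. The functions $(a,t)$ are coordinates on $N_k(P)$. The class $\xi^{r-k}$ has coordinates $(1,0)$, and the class $\ell$ of a $k$-plane in a fiber has coordinates $(0,1)$. So $\Eff_k(P)$ is the positive quadrant.

Let $Y \subset P$ be integral of dimension $k+1$. Either $Y$ lies in a fiber or $a(Y) > 0$, so Lemma \ref{height} shows that $t(Y) \geq 1$. It also bounds $a(Y)$ when $t(Y) = 1$. By Siu's inequality there is thus a positive integer $e$ such that $e\xi - f$ is big on every $Y$ with $t(Y) = 1$. If $|D|$ is a linear series without fixed components on the normalization of such a $Y$, then intersecting $e\xi - f$ with $\xi^{k-1} \cdot D$ gives
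\begin{equation} \label{slopebound}
a(D) \leq e\, t(D).
\end{equation}

Let $\alpha = (e+1)\xi^{r-k} + \ell$. This class is big, and so is $\alpha - \lambda\ell$ for $0 < \lambda < 1$. Using a $(k+1)$-plane in a fiber, we see from Theorem \ref{formula} that $\var(\alpha) \geq 1$.

For large $m$, take a collection $(Y_i,D_i)$ that computes $\lindim(m\alpha)$. We may assume that no $|D_i|$ has a fixed component. Put $t_i = t(D_i)$, and order the pairs so that $t_1$ is largest. Then $\sum t_i \leq m$, and $\vol(D_i) \leq t_i^{k+1}/t(Y_i)^k$ by \eqref{kt}. There are two cases.

If $t(Y_1) \geq 2$, then
\begin{equation*}
\sum_i \vol(D_i) \leq \tfrac12 t_1^{k+1} + t_1^k (m - t_1) \leq \tfrac12 m^{k+1}.
\end{equation*}
If $t(Y_1) = 1$, then by \eqref{slopebound} the effective class $m\alpha - [D_1]$ has $a$-coordinate at least $m$. Lemma \ref{height} gives $m - t_1 \geq cm^\theta$, and so
\begin{equation*}
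\sum_i \vol(D_i) \leq t_1 m^k \leq m^{k+1} - cm^{k+\theta}.
\end{equation*}
In both cases Proposition \ref{okounkov} and Corollary \ref{lindim} yield
\begin{equation*}
\chdim(m\alpha) \leq \frac{m^{k+1} - cm^{k+\theta}}{(k+1)!} + O(m^k + m^{1+k/2}).
\end{equation*}
In particular $\var(\alpha) = 1$. The exponent $k + \theta$ exceeds $k$, $1 + k/2$ and $k+1-\delta$, and the theorem follows.
\end{proof}

\begin{exmple} \label{notusc}
With $r \geq k+3$, let $X = P \times \mathbb{P}^{k+1}$. Let $\gamma$ be the class $\xi^{r-k}$ on $P \times \{\mathrm{pt}\}$, and let $\beta$ be the class of a hyperplane in $\{\mathrm{pt}\} \times \mathbb{P}^{k+1}$. The class $\beta + \gamma$ is pseudo-effective. Its pushforward to $P$ is $\xi^{r-k}$, which is not $\mathbb{Q}$-effective by Lemma \ref{height}. Hence $\var(\beta + \gamma) = 0$. On the other hand, for any big rational class $\eta$ and any rational $\epsilon > 0$, the class $\gamma + \epsilon\eta$ is $\mathbb{Q}$-effective. So $\var(\beta + \gamma + \epsilon\eta) \geq 1$, and $\var$ is not upper semicontinuous on $\Eff_k(X)_{\mathbb{Q}}$.
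\end{exmple}

For $k \geq 2$ we have proved the lower bound with error $O(m^k)$ only when $\dim N_k(X) = 1$, in Corollary \ref{totaldegree}. We leave the following case open.

\begin{ques}
Suppose that $k \geq 2$ and that $\Eff_k(X)$ is generated by finitely many effective classes. Does every big class $\alpha \in N_k(X)_{\mathbb{Z}}$ satisfy $\chdim(m\alpha) = \var(\alpha) m^{k+1}/(k+1)! + O(m^k)$?
\end{ques}

\end{document}
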